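\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\V}[1]{\mathbf{#1}}
\newcommand{\valpha}{\boldsymbol{\alpha}}
\newcommand{\vpi}{\boldsymbol{\pi}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\np}{\mathrm{np}}
\newcommand{\sr}{\mathrm{sr}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\Hf}{H_{\mathrm{f}}}
\newcommand{\Ht}{\widetilde{H}_{\mathrm{np}}}
\newcommand{\DA}{D_{\mathbf{A}}}
\newcommand{\DO}{D_{\mathbf{0}}}
\newcommand{\RA}{R_{\mathbf{A}}}
\newcommand{\RO}{R_{\mathbf{0}}}
\newcommand{\SA}{S_{\mathbf{A}}}
\newcommand{\PA}{P^+_{\mathbf{A}}}
\newcommand{\PO}{P^+_{\mathbf{0}}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\ad}{a^\dagger}
\newcommand{\HR}{\mathscr{H}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
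\newcommand{\dom}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\SP}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\title[Uniform higher order estimates]{Uniform higher order estimates for the no-pair operator up to the critical charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove higher order estimates, including the commutator estimates, for the molecular no-pair operator of quantum electrodynamics. They hold for all real orders and for all nuclear charges up to and including the critical one. The constants do not depend on the ground state energy or on the positions of the nuclei, and the leading constant is arbitrarily close to one. Within the class of form factors considered, the ultra-violet condition and the growth of the constants with the order are optimal.
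\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $H$ be a Hamiltonian for electrons coupled to the quantized radiation field, and let $\Hf$ be the field energy. This paper concerns the higher order estimates
\begin{align}
\|\Hf^s\,(H+\lambda)^{-s}\|&<\infty,\label{hoe1}\\
\|[\Hf^s,H]\,(H+\lambda)^{-s}\|&<\infty,\label{hoe2}
\end{align}
where $s>0$ and $\lambda$ is large. They are used in scattering theory \cite{FGS} and in the construction of ground states \cite{KMS}. Our aim is a sharp form of both estimates for the no-pair operator $H_\np$ of Lieb and Loss \cite{LL}, with $N$ electrons and fixed nuclei of charges $Z_1,\dots,Z_K$.

For the non- and semi-relativistic Pauli-Fierz operators such estimates go back to Fr\"ohlich, Griesemer, and Schlein \cite{FGS}. Matte \cite{Matte} found a general criterion for them and treated the no-pair operator. With $E_\np:=\inf\sigma(H_\np)$, Theorem~6.1 of \cite{Matte} gives
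\begin{equation}\label{old}
\|\Hf^{m/2}(H_\np-E_\np+1)^{-m/2}\|\le C\,(1+|E_\np|)^{(3m-2)/2},\qquad m\in\NN,
\end{equation}
if all $Z_k$ are strictly less than the critical charge $Z_\np$. Here $C$ depends on $m$, on the charges and positions of the nuclei, and on the ultra-violet moment of order $m+5$ of the form factor. The estimate \eqref{hoe2} is not obtained there for this model. At the critical charge, K\"onenberg, Matte, and Stockmeyer \cite{KMS} proved $\|\Hf\psi\|\le(1+\delta)\|H_\np\psi\|+C_\delta\|\psi\|$ for one electron and one nucleus; see also \cite[Proposition~3.3]{KM}. We know of no estimate of higher order at the critical charge.

Our main result is Theorem~\ref{thm-np}. For the physical form factor, with arbitrary coupling constant and cut-off, it gives the quadratic form bound
\begin{equation}\label{new}
\Hf^n\le(1+\ve)\,\big(H_\np-E_\np+C\,n^2/\ve^2\big)^n
\end{equation}
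for all real $n\ge1$, all $\ve\in(0,1]$, and all $Z_k\le Z_\np$. The constant $C$ is independent of $n$, $\ve$, $E_\np$, and the nuclear positions, and it depends on the charges only through an upper bound on their sum. The theorem also gives \eqref{hoe2}. For a general form factor, it yields \eqref{old} without the factor containing $E_\np$, under a moment condition of order $\max\{m,2\}$ and without any smoothness assumption.

The range of charges cannot be enlarged, because the one-electron atom is unstable for $Z>Z_\np$ \cite[Proposition~2.3]{KMS}. We show that the factor $1+\ve$ in \eqref{new} cannot be replaced by a number less than one. We also show that the moment condition and the growth $n^2$ are optimal in the dipole approximation, which is covered by our hypotheses and by those of \cite{Matte}. We do not claim these last two optimality statements for plane wave form factors, and we do not study the dependence of $C$ on $N$ and on the total charge.

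The article is organized as follows. Section~\ref{sec-crit} contains a criterion for operators $T+\Hf+W$ in which $T$ commutes with $\Hf$ and $W$ is of the size of $\Hf^{1/2}$. Nothing but semi-boundedness is required of $T$, which is the source of the uniformity. The proof is a conjugation argument in the spirit of Combes and Thomas \cite{CT}. In Section~\ref{sec-comm} we show that $|\DA|-|\DO|$ is such a perturbation $W$, where $\DA$ and $\DO$ are the Dirac operators with and without field. The comparison with the decoupled operator appears in \cite[Lemma~3.1]{KMS}, where a small power of $|\DO|$ is lost. We remove this loss by means of the Coifman-Meyer theorem \cite{CM}. Related harmonic analysis is familiar from the theory of perturbed Dirac operators \cite{AKM}. From \cite{MS,Matte} we take the use of the pull-through formula to conjugate resolvents of $\DA$ with functions of $\Hf$, and from \cite{Matte} the extension of $H_\np$ to the full Hilbert space. Sections~\ref{sec-sr} and~\ref{sec-np} treat the semi-relativistic Pauli-Fierz and the no-pair operator, and Section~\ref{sec-opt} discusses optimality. An appendix deals with the operator without radiation field.

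\smallskip\noindent
{\it Notation.} We write $a\wedge b:=\min\{a,b\}$, $\bar s:=\max\{s,1\}$, and $\jb{y}:=(1+|y|^2)^{1/2}$. The domain of an operator $T$ is $\dom(T)$. Constants $C,c>0$ may change from line to line.

\section{A criterion for higher order estimates}\label{sec-crit}

\noindent
In this section $T\ge0$ and $Q\ge0$ are self-adjoint operators with commuting spectral projections, and $W$ is symmetric on $\dom(Q^{1/2})$. We fix $s>0$ and $\lambda\ge1$ and set $\Theta:=Q+\lambda$ and $\Theta_n:=\Theta\wedge n$.

\begin{theorem}\label{thm-crit}
Assume that, for some $b<\sqrt\lambda$,
\begin{equation}\label{cond-a}
\|\Theta_n^\nu\,W\,\Theta_n^{-\nu}\,\Theta^{-1/2}\|\le b,\qquad n\in\NN,\quad 0\le\nu\le\bar s-1.
\end{equation}
Then $H:=T+\Theta+W$ is self-adjoint on $\dom(T)\cap\dom(Q)$ and strictly positive, $\dom(H^s)\subset\dom(Q^s)$, and
$$
\|\Theta^sH^{-s}\|\le\kappa:=(1-b/\sqrt\lambda)^{-s}.
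$$
\end{theorem}

\begin{proof}
Put $H_0:=T+\Theta$, $\epsilon:=b/\sqrt\lambda$, and $F:=\Theta_n^\nu$. Then $\|\Theta H_0^{-1}\|\le1$ and $\|FWF^{-1}H_0^{-1}\|\le\epsilon<1$. The case $\nu=0$ gives self-adjointness and $H\ge(1-\epsilon)\Theta$. Since $F^{\pm1}$ are bounded and commute with $H_0$,
$$
FH^{-1}F^{-1}=H_0^{-1}\,(1+FWF^{-1}H_0^{-1})^{-1}.
$$
Hence $\|\Theta FH^{-1}\psi\|\le(1-\epsilon)^{-1}\|F\psi\|$. By monotone convergence,
\begin{equation}\label{step}
\|\Theta^{\nu+1}H^{-1}\Theta^{-\nu}\|\le(1-\epsilon)^{-1},\qquad0\le\nu\le\bar s-1.
\end{equation}
Write $s=\theta+m$ with $\theta\in(0,1]$ and $m\in\NN_0$. The case $\nu=0$ and the Heinz inequality give $\|\Theta^\theta H^{-\theta}\|\le(1-\epsilon)^{-\theta}$. If $m\ge1$, we then apply \eqref{step} with $\nu=\theta,\theta+1,\dots,s-1$.
\end{proof}

\begin{corollary}\label{cor-crit}
Assume in addition that $\|\Theta_n^sW\Theta_n^{-s}-W\|\le b'$ for all $n\in\NN$. Then $Q^sH^{-s}$ maps $\dom(H)$ into itself and, on $\dom(H)$,
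$$
\|[Q^s,H]\,H^{-s}\|\le\kappa\,(b'+2\bar s\,b\sqrt\lambda).
$$
\end{corollary}

\begin{proof}
Let $\phi=H^{-s}\psi$ with $\psi\in\dom(H)$, so that $\phi,H\phi\in\dom(\Theta^s)$. We have $[\Theta_n^s,H]\phi=(\Theta_n^sW\Theta_n^{-s}-W)\Theta_n^s\phi$. As $H$ is weakly closed, the limit $n\to\infty$ gives $\Theta^s\phi\in\dom(H)$ and $\|[\Theta^s,H]\phi\|\le b'\|\Theta^s\phi\|$.

The operator $\Xi:=\Theta^s-Q^s$ satisfies $0\le\Xi\le\bar s\lambda\,\Theta^{s-1}$. Moreover, $\|\Theta^{s-1}W\phi\|\le\epsilon\|\Theta^s\phi\|$. For $s\ge1$ this follows from \eqref{cond-a}. For $s<1$ it follows by interpolation between $\|W\Theta^{-1}\|\le\epsilon$ and the adjoint bound. Therefore
$$
\|[\Xi\wedge n,H]\phi\|=\|[\Xi\wedge n,W]\phi\|\le2\bar s\lambda\epsilon\,\|\Theta^s\phi\|.
$$
We let $n\to\infty$ as before and use $\|\Theta^s\phi\|\le\kappa\|\psi\|$.
\end{proof}

\section{Weighted estimates for the Dirac operator}\label{sec-comm}

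\noindent
Let $\mathscr F$ be the bosonic Fock space over $L^2(\Sigma\times\ZZ_2,dk)$, where $\Sigma\subset\RR^3$ is measurable, and let $\HR:=L^2(\RR^3,\CC^4)\otimes\mathscr F$. The subspace $\mathscr C_0\subset\mathscr F$ consists of the vectors with finitely many non-zero components, each bounded and of bounded support. We put $\sD:=C_0^\infty(\RR^3,\CC^4)\otimes\mathscr C_0$ (algebraic tensor product) and $\Hf:=d\Gamma(\omega)$.

\begin{hypothesis}\label{hyp}
The function $\omega$ is measurable, positive almost everywhere, and bounded on bounded sets. The form factor $(\V x,k)\mapsto\V G_{\V x}(k)\in\CC^3$ is measurable. With $\|\V G(k)\|_\infty:=\operatorname{ess\,sup}_{\V x}|\V G_{\V x}(k)|$ and
$$
\|\V G\|_{\nu,\lambda}^2:=\int\big(\omega^{-1}+\omega^2\big)\,(1+\omega/\lambda)^{2\nu}\,\|\V G(k)\|_\infty^2\,dk,
$$
we have $\|\V G\|_{0,1}<\infty$. The scalar products $\SP{G^{(i)}_{\V x}}{G^{(j)}_{\V y}}$ of the components of $\V G$ are real.
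\end{hypothesis}

\begin{example}
Hypothesis~3.1 of \cite{Matte} implies Hypothesis~\ref{hyp}. The physical choice is $\omega(k)=|\V k|$ and
$$
\V G_{\V x}(k)=-\frac{e\,1_{\{|\V k|\le\Lambda\}}}{2\pi|\V k|^{1/2}}\,\ee^{-i\V k\cdot\V x}\,\boldsymbol{\ve}(k),
$$
with real transversal polarization vectors $\boldsymbol\ve(k)$. Whenever $\V G(k)=0$ for $\omega(k)>\Lambda$, we have
\begin{equation}\label{cutoff}
\|\V G\|_{\nu,\lambda}\le\ee^{\nu\Lambda/\lambda}\,\|\V G\|_{0,1}.
\end{equation}
\end{example}

An \emph{electronic} operator is one that acts trivially on $\mathscr F$. For a strongly measurable family $g(k)$ of bounded electronic operators, let $a(g):=\int g(k)^*a(k)\,dk$, let $\ad(g)$ be its formal adjoint, and let $\varphi(g):=a(g)+\ad(g)$. Denote the Dirac matrices by $\valpha,\beta$, and multiplication by $\valpha\cdot\V G_{\V x}(k)$ by $g_0(k)$. Then $\|g_0(k)\|\le\sqrt2\,\|\V G(k)\|_\infty$. We set
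$$
\sA:=\valpha\cdot\V A:=\varphi(g_0),\qquad\DO:=-i\valpha\cdot\nabla+\beta,\qquad\DA:=\DO+\sA.
$$

The size of field operators will be measured by
$$
M:=1+d\Gamma(\varpi),\qquad\varpi:=\omega\wedge1.
$$
It commutes with $\Hf$ and satisfies $1\le M\le\Hf+1$. Unlike $\Hf$, it changes by at most one when a photon is created. We put
$$
\HR^\infty:=\bigcap_{\mu>0}\dom(M^\mu),\qquad\sE:=\DO^{-1}\HR^\infty\supset\sD.
$$

Fix $d\ge1$ with $\|\V G\|_{0,1}\le d$. An \emph{admissible weight} is an operator
\begin{equation}\label{adm}
F=\big((\Hf+\lambda)\wedge n\big)^\nu,\qquad n\in\NN,\quad\nu\ge0,\quad\lambda\ge(24\,d\,\bar\nu)^2,\quad\|\V G\|_{\nu,\lambda}\le d.
\end{equation}
In particular, $F=1$ is admissible. For a positive function $w$ of $(\Hf,M)$ we write $B^w:=wBw^{-1}$.

Let $B$ map $\HR^\infty$ into itself. We write $B\in\cO^\sigma$ if
$$
\|M^\mu BM^{-\mu-\sigma}\|\le C_\mu\qquad\text{for every }\mu\in\RR,
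$$
and we write $B\in\fA^\sigma$ if, for every admissible weight $F$,
$$
B^F\in\cO^\sigma\qquad\text{and}\qquad\bar\nu^{-1}(B^F-B)\in\cO^{\sigma-1/2}.
$$
\emph{These statements are quantitative.} In this section $C_\mu$ may depend on $\mu$ and $d$ only. It does not depend on $F$ or on any parameter on which $B$ depends. The identity
$$
(B_1B_2)^F-B_1B_2=(B_1^F-B_1)B_2^F+B_1(B_2^F-B_2)
$$
shows that $\fA^\sigma\fA^{\sigma'}\subset\fA^{\sigma+\sigma'}$. Uniformly bounded electronic operators belong to $\fA^0$.

\begin{lemma}\label{le-field}
If $\|g(k)\|\le C(1+\omega(k))\|\V G(k)\|_\infty$, then $\varphi(g)\in\fA^{1/2}$. For admissible $F$ we have $\bar\nu^{-1}(\sA^F-\sA)\in\cO^{-1/2}$. If $J:=((M\wedge l)+\tau)^\mu$ with $l\in[1,\infty]$ and $\tau\ge1+2|\mu|$, then
\begin{equation}\label{small}
\|\sA^{FJ}-\sA\|\le6d\,\big(\bar\nu\,\lambda^{-1/2}+|\mu|\,\tau^{-1/2}\big).
\end{equation}
\end{lemma}

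\begin{proof}
For a scalar function $u(k;t,m)$, defined for $1\le m\le t+1$, put $a_u(g):=\int g(k)^*u(k;\Hf,M)\,a(k)\,dk$. We have $\int\omega\,\|(\Hf+\omega)^{-1/2}a(k)\psi\|^2dk\le\|\psi\|^2$, and likewise with $(\varpi,M)$ in place of $(\omega,\Hf)$. So the Cauchy-Schwarz inequality gives the two bounds
\begin{align}
\|a_u(g)\|^2&\le\int\|g(k)\|^2\,\sup_{t,m}\Big\{|u|^2\,\frac{m+\varpi}{\varpi}\Big\}\,dk,\label{cs1}\\
\|a_u(g)\|^2&\le\int\|g(k)\|^2\,\sup_{t,m}\Big\{|u|^2\,\frac{t+\omega}{\omega}\Big\}\,dk.\label{cs2}
\end{align}
The pull-through formula $a(k)\,w(\Hf,M)=w(\Hf+\omega,M+\varpi)\,a(k)$ shows that $a(g)^w=a_{1/\rho_w}(g)$ and that $\ad(g)^w$ is the formal adjoint of $a_{\rho_w}(g)$, where
$$
\rho_w:=w(t+\omega,m+\varpi)/w(t,m).
$$
Further factors $M^\mu$ on the left and $M^{-\mu-\sigma}$ on the right multiply $u$ by a function bounded by $C_\mu m^{-\sigma}$, because $\varpi\le1\le m$.

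Put $x:=\omega/(t+\lambda)$. Then $1\le\rho_F\le(1+x)^\nu\le(1+\omega/\lambda)^\nu$. Since $(1+\omega)^2/\varpi\le4(\omega^{-1}+\omega^2)$, the bound \eqref{cs1} gives $\varphi(g)^F\in\cO^{1/2}$. Next, $(1+x)^\nu-1\le\bar\nu\,(1+x)^\nu x/(1+x)$, whence
\begin{equation}\label{ratio}
|\rho_F^{\pm1}-1|^2\,\frac{t+\omega}{\omega}\le\bar\nu^2\,(1+\omega/\lambda)^{2\nu}\,\frac{\omega}{t+\lambda+\omega}.
\end{equation}
The last fraction is at most $1$, and it is at most $\omega/m$. Inserted in \eqref{cs2}, the first bound gives $\bar\nu^{-1}(\varphi(g)^F-\varphi(g))\in\cO^0$ and the second gives $\bar\nu^{-1}(\sA^F-\sA)\in\cO^{-1/2}$.

Finally, $|\ln\rho_J|\le|\mu|\varpi/(m+\tau)\le1/2$. Hence $\rho_J^{\pm1}\le2$ and $|\rho_J^{\pm1}-1|\le2|\mu|\varpi/(m+\tau)$. We split
$$
\rho_{FJ}^{\pm1}-1=\rho_J^{\pm1}(\rho_F^{\pm1}-1)+(\rho_J^{\pm1}-1).
$$
By \eqref{cs2} and \eqref{ratio}, the first term contributes at most $\sqrt8\,d\,\bar\nu\lambda^{-1/2}$ to $\|a_u(g_0)\|$. By \eqref{cs1}, the second contributes at most $\sqrt8\,d\,|\mu|\tau^{-1/2}$. Adding the creation and annihilation parts gives \eqref{small}.
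\end{proof}

\begin{lemma}\label{le-dirac}
{\rm(i)} $\DA$ is essentially self-adjoint on $\sD$. Its closure, again denoted by $\DA$, has $\sE$ in its domain and satisfies $|\DA|\ge1$.

\noindent{\rm(ii)} Let $\RA(y):=(\DA-iy)^{-1}$, $y\in\RR$, and $\SA:=\DA|\DA|^{-1}$. Then $\jb y\RA(y)\in\fA^0$ and $\SA\in\fA^0$. Moreover, $\RA(y)\HR^\infty=\sE$ and $\SA\sE\subset\sE$.

\noindent{\rm(iii)} $\SA$ preserves $\HR^\infty\cap\dom(\Hf)$, and on this space $[\Hf,\SA]$ agrees with an element of $\fA^{1/2}$.
\end{lemma}

\begin{proof}
(i) Since $\sD$ is a core for $|\DO|+M^{1/2}$, the domain of the closure contains $\dom(\DO)\cap\dom(M^{1/2})$. Let $J:=\tau(M+\tau)^{-1}$ with $\tau\ge3$. By \eqref{small} with $\nu=0$ and $\lambda\to\infty$, we have $\|[J,\sA]\|\le6d\tau^{-1/2}$. If $u$ is orthogonal to $(\DA\pm i)\sD$, then
$$
\SP{(\DA\pm i)\phi}{Ju}=\SP{[J,\sA]\phi}{u},\qquad\phi\in\sD.
$$
As $Ju\in\dom(M)$, this shows that $Ju\in\dom(\DO)$, and then that $\|Ju\|\le\|(\DA\mp i)Ju\|\le6d\tau^{-1/2}\|u\|$. Letting $\tau\to\infty$ we get $u=0$. The bound $|\DA|\ge1$ holds because $\DA-\beta$ anticommutes with $\beta$.

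(ii) Take $w=FJ$ in \eqref{small}, with $l<\infty$ and $\tau=1+2|\mu|+(24d\mu)^2$. Then $B:=\sA^w-\sA$ has norm at most $1/2$. The operators $w^{\pm1}$ are bounded, preserve $\sD$, and commute with $\DO$. Hence $\DA^w=\DA+B$ and
\begin{equation}\label{conj}
\|\RA(y)^w\|\le2/\jb y,\qquad\RA(y)^w-\RA(y)=-\RA(y)^wB\,\RA(y).
\end{equation}
The spectral theorem gives the strong limit
\begin{equation}\label{sgn}
\SA=\lim_{L\to\infty}\int_{-L}^L\RA(y)\,\frac{dy}\pi,
\end{equation}
so \eqref{conj} implies $\|\SA^w\|\le2$. Letting $l\to\infty$ we find $\jb y\RA(y)^F\in\cO^0$ and $\SA^F\in\cO^0$. Now \eqref{conj} with $w=F$ and Lemma~\ref{le-field} give
$$
\bar\nu^{-1}\jb y^2\big(\RA(y)^F-\RA(y)\big)\in\cO^{-1/2}.
$$
This bound is integrable in $y$, which proves the first two claims.

If $\psi\in\HR^\infty$, then $u:=\RA(y)\psi\in\HR^\infty$, and testing with $\sD$ gives $\DO u=\psi+iyu-\sA u\in\HR^\infty$. Thus $\RA(y)\HR^\infty\subset\sE$. The reverse inclusion is clear. Finally, $\SA\sE=\DA^{-1}\SA\HR^\infty\subset\sE$.

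(iii) Let $U_t:=\ee^{it\Hf}$. On $\HR^\infty$,
$$
U_t\RA(y)U_{-t}-\RA(y)=-U_t\RA(y)U_{-t}\;\varphi\big((\ee^{it\omega}-1)g_0\big)\,\RA(y).
$$
By \eqref{cs1}, \eqref{sgn}, and dominated convergence, $t\mapsto U_t\SA U_{-t}\psi$ is differentiable at $0$ for $\psi\in\HR^\infty$, with derivative $S'\psi$, where
$$
S':=-\int_\RR\RA(y)\,\varphi(i\omega g_0)\,\RA(y)\,\frac{dy}\pi\in\fA^{1/2}.
$$
If also $\psi\in\dom(\Hf)$, then $t\mapsto U_t\SA\psi$ is differentiable at $0$. Hence $\SA\psi\in\dom(\Hf)$ and $i[\Hf,\SA]\psi=S'\psi$.
\end{proof}

The operator in the next lemma is the first order term in the expansion of $|\DA|-|\DO|$. Estimating its integrand in norm gives a logarithmic divergence. We use instead the Coifman-Meyer theorem \cite{CM}; see also \cite[Chapter~2]{MuS}. It states that if $\sigma\in C^\infty(\RR^6)$ and $|\partial^\gamma\sigma(\zeta)|\le c_\gamma|\zeta|^{-|\gamma|}$ for all multi-indices $\gamma$, then
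$$
\mathcal T_\sigma(f_1,f_2)(\V x):=\iint\ee^{i(\xi+\eta)\cdot\V x}\,\sigma(\xi,\eta)\,\hat f_1(\xi)\,\hat f_2(\eta)\,d\xi\,d\eta
$$
satisfies $\|\mathcal T_\sigma(f_1,f_2)\|_1\le C\|f_1\|_2\|f_2\|_2$, with $C$ depending only on finitely many of the $c_\gamma$.

\begin{lemma}\label{le-para}
There is a universal constant $C$ such that, for all $b\in L^\infty(\RR^3,\CC^{4\times4})$ and $0<r<L<\infty$,
$$
\Big\|\int_{r<|y|<L}iy\,\RO(y)\,b\,\RO(y)\,dy\Big\|\le C\,\|b\|_\infty.
$$
\end{lemma}

\begin{proof}
Put $p(x):=(1+x^2)^{-1}$, $q(x):=xp(x)$, and $h(x):=x\ee^{-x^2}$. We insert $\RO(y)=(\DO+iy)(\DO^2+y^2)^{-1}$ and add the contributions of $y$ and $-y$. The integral becomes $-2(I(b)+I(b^*)^*)$, where
$$
I(b):=\int_r^Lq(\DO/y)\,b\,p(\DO/y)\,\frac{dy}y.
$$
From $q(x)=2\int_0^\infty\ee^{-v^2}h(vx)\,dv$ and the substitution $t=v/y$ we get
$$
I(b)=2\int_0^\infty\ee^{-v^2}\int_{v/L}^{v/r}h(t\DO)\,b\,p(t\DO/v)\,\frac{dt}t\,dv.
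$$
In the inner integral we replace $p(t\DO/v)$ by $\ee^{-t^2\DO^2}$. By the Cauchy-Schwarz inequality and the spectral theorem, the error has norm at most
$$
\|b\|_\infty\Big(\int_0^\infty h(x)^2\frac{dx}x\int_0^\infty\big|p(x/v)-\ee^{-x^2}\big|^2\frac{dx}x\Big)^{1/2}\le C\|b\|_\infty(1+|\ln v|)^{1/2}.
$$
This is integrable against $\ee^{-v^2}dv$. It remains to bound $\int_{t_1}^{t_2}\DO\ee^{-t^2\DO^2}\,b\,\ee^{-t^2\DO^2}dt$ uniformly in $0<t_1<t_2$. Its matrix element between Schwartz spinors $\phi,\psi$ is a fixed finite linear combination of terms $\int b_{ij}\,\mathcal T_\sigma(\overline{\phi_{l}},\psi_j)\,d\V x$ with
$$
\sigma(\xi,\eta)=\ell(\xi)\int_{t_1}^{t_2}\ee^{-t^2(2+|\xi|^2+|\eta|^2)}dt,\qquad\ell(\xi)\in\{1,\xi_1,\xi_2,\xi_3\}.
$$
We have $|\partial_\zeta^\gamma\ee^{-t^2|\zeta|^2}|\le c_\gamma t^{|\gamma|}\ee^{-t^2|\zeta|^2/2}$. Therefore $|\partial^\gamma\sigma(\zeta)|\le c'_\gamma\jb\zeta^{-|\gamma|}$, uniformly in $t_1$ and $t_2$, and the Coifman-Meyer theorem applies.
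\end{proof}

\begin{proposition}\label{prop-abs}
The operator $|\DA|-|\DO|$ agrees on $\sE$ with some $X\in\fA^{1/2}$. Let $\PA:=(1+\SA)/2$ and $\Delta:=\PA-\PO$. There are $Y,Y'\in\fA^{1/2}$ such that
\begin{equation}\label{Delta}
\Delta=\DO^{-1}\,Y=Y'\,\DO^{-1}\quad\text{on }\HR^\infty.
\end{equation}
\end{proposition}

\begin{proof}
We begin with an interpolation principle. Suppose that for every $r\ge1$ an operator $B$ can be written as
$$
B=rB_-+B_0+r^{-1}B_+,\qquad B_0\in\cO^\sigma,\quad B_\pm\in\cO^{\sigma\pm1/2},
$$
uniformly in $r$. Then $B\in\cO^\sigma$. Indeed, let $\Pi_j:=1_{[4^j,4^{j+1})}(M)$ for $j\in\NN_0$. The choice $r=2^j$ gives $\|M^\mu B\Pi_j\|\le C_\mu4^{j(\mu+\sigma)}$ for every $\mu$. Using this with $\mu\pm1$ in place of $\mu$ we obtain
$$
\|\Pi_l\,M^\mu BM^{-\mu-\sigma}\,\Pi_j\|\le C_\mu4^{-|l-j|},
$$
and Schur's test proves the claim. Applied to $B^F$ and to $\bar\nu^{-1}(B^F-B)$, the principle carries over from $\cO$ to $\fA$.

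By \eqref{sgn}, $(|\DA|-|\DO|)\psi=\lim_{L\to\infty}X_L\psi$ for $\psi\in\sE$, where
$$
X_L:=\int_{-L}^Liy\,\big(\RA(y)-\RO(y)\big)\,\frac{dy}\pi.
$$
Let $r\ge1$. By Lemma~\ref{le-dirac}, the integral over $|y|\le r\wedge L$ belongs to $r\,\fA^0$. For $r<|y|<L$ we use the identity
$$
\RA-\RO=-\RO\,\sA\,\RO+\RA\,\sA\,\RO\,\sA\,\RO\quad\text{on }\HR^\infty.
$$
The second term belongs to $\jb y^{-3}\fA^1$, so it contributes an element of $r^{-1}\fA^1$. The first term contributes $-\varphi(g)$, where
$$
g(k):=\int_{r<|y|<L}iy\,\RO(y)\,g_0(k)\,\RO(y)\,\frac{dy}\pi.
$$
Here we used that the domain of integration is symmetric under $y\mapsto-y$. Lemma~\ref{le-para} gives $\|g(k)\|\le C\|\V G(k)\|_\infty$, so $\varphi(g)\in\fA^{1/2}$ by Lemma~\ref{le-field}. The interpolation principle now yields $X_L\in\fA^{1/2}$, uniformly in $L$. The space $\sE$ is invariant under $F^{\pm1}$ and all $M^\mu$, and it is a core for every $M^\mu$. So the bounds pass to the limit and define $X$.

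Since $\SA\sE\subset\sE$, we have $2\DO\Delta=X-\sA\SA$ and $2\Delta\DO=X-\SA\sA$ on $\sE$. This proves \eqref{Delta} with $Y:=(X-\sA\SA)/2$ and $Y':=(X-\SA\sA)/2$.
\end{proof}

\section{The semi-relativistic Pauli-Fierz operator}\label{sec-sr}

\noindent
Let $\mathcal A_N$ be the antisymmetrizer in $L^2(\RR^3,\CC^4)^{\otimes N}$, and put
$$
\HR_N:=\mathcal A_NL^2(\RR^3,\CC^4)^{\otimes N}\otimes\mathscr F,\qquad\sD_N:=\mathcal A_NC_0^\infty\otimes\mathscr C_0.
$$
From now on $\HR^\infty$, $\cO^\sigma$, and $\fA^\sigma$ refer to $L^2(\RR^3,\CC^4)^{\otimes N}\otimes\mathscr F$, and constants may depend on $N$. We write $B^{(i)}$ for a one-electron operator $B$ acting on the $i$-th electron and the field. The results of Section~\ref{sec-comm} hold for these operators with the same constants. Both models will be treated by means of the following proposition.

\begin{proposition}\label{prop-gen}
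Let $T$ be the Friedrichs extension of a semi-bounded electronic operator defined on $\mathcal A_NC_0^\infty$, and let $E_T:=\inf\sigma(T)$. Let $W\in\fA^{1/2}$ restrict to a symmetric operator in $\HR_N$ on $\sD_N$. Then $T+\Hf+W$ is bounded below on $\sD_N$. Its Friedrichs extension $H$ has domain $\dom(T)\cap\dom(\Hf)$, and $|\inf\sigma(H)-E_T|\le C$.

Let $|E-E_T|\le c$, $s>0$, $\lambda\ge C^2\bar s^2$, and $H_\lambda:=H-E+\lambda$. Then $H_\lambda$ is strictly positive and
\begin{align}
\|(\Hf+\lambda)^sH_\lambda^{-s}\|&\le1+Cs/\sqrt\lambda&&\text{if }\|\V G\|_{\bar s-1,\lambda}\le d,\label{gen1}\\
\|[\Hf^s,H]\,H_\lambda^{-s}\|&\le C\bar s\sqrt\lambda&&\text{if }\|\V G\|_{s,\lambda}\le d.\label{gen2}
\end{align}
In the second case $\Hf^sH_\lambda^{-s}$ maps $\dom(H)$ into itself. The constant $C$ depends only on $d$, $c$, and the constants implicit in $W\in\fA^{1/2}$.
\end{proposition}

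\begin{proof}
We have $\|W\Psi\|\le C\|(\Hf+1)^{1/2}\Psi\|$. So $W$ extends to a symmetric operator on $\dom(\Hf^{1/2})$, and it is infinitesimally bounded with respect to $T+\Hf$, as an operator and as a form. Since $\sD_N$ is a form core for $T+\Hf$, the operator sum $T+\Hf+W$ is the Friedrichs extension. The inequality $W\ge-\Hf-C$ gives $\inf\sigma(H)\ge E_T-C$. Trial vectors $\phi\otimes\Omega$, with $\Omega$ the vacuum, give $\inf\sigma(H)\le E_T+C$.

We apply Section~\ref{sec-crit} with $T-E_T$, $\Hf$, and $W+E_T-E$ in place of $T$, $Q$, and $W$. For $C\ge24d$, the weights occurring there are admissible under the assumptions in \eqref{gen1} and \eqref{gen2}, respectively. Since $M\le\Hf+\lambda$, the relation $W\in\fA^{1/2}$ gives \eqref{cond-a} with a constant $b$ independent of $s$ and $\lambda$. It also gives the assumption of Corollary~\ref{cor-crit} with $b'$ a constant multiple of $\bar s$. For $C\ge2b$ we have $b\bar s/\sqrt\lambda\le1/2$, and hence $\kappa\le1+2bs/\sqrt\lambda\le2$.
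\end{proof}

\begin{theorem}\label{thm-sr}
Assume Hypothesis~\ref{hyp} with $\|\V G\|_{0,1}\le d$. Let $V$ be any symmetric electronic operator on $\mathcal A_NC_0^\infty$ for which $\sum_i|\DO^{(i)}|+V$ is bounded below. Then $\sum_i|\DA^{(i)}|+V+\Hf$ is bounded below on $\sD_N$. Its Friedrichs extension $H_\sr$ satisfies \eqref{gen1} and \eqref{gen2} with $E=\inf\sigma(H_\sr)$ and a constant $C(N,d)$ that is independent of $V$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop-gen} with $W=\sum_iX^{(i)}$.
\end{proof}

The corresponding result in \cite{Matte} assumes that the negative part of $V$ has relative form bound less than one, and its constants depend on that bound and on $E$.

\section{The no-pair operator}\label{sec-np}

\noindent
Let $P_i:=(\PA)^{(i)}$ and $\sE_i:=(\DO^{(i)})^{-1}\HR^\infty$. We first check that the $P_i$ commute. For $i\ne j$, the reality condition in Hypothesis~\ref{hyp} gives $[\sA^{(i)},\sA^{(j)}]=0$ on $\HR^\infty$. Both $\sA^{(i)}$ and $(\DO^{(i)})^{-1}$ preserve $\sE_j$ and commute there with $\DA^{(j)}$. By Lemma~\ref{le-dirac}(ii) they commute on $\HR^\infty$ with $(\DA^{(j)})^{-1}$. Hence $(\DA^{(j)})^{-1}$ preserves $\sE_i$ and commutes there with $\DA^{(i)}$. So the inverses of $\DA^{(i)}$ and $\DA^{(j)}$ commute, and so do $P_i$ and $P_j$.

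We put $P_{ij}:=P_iP_j$, $P:=P_1\cdots P_N$, $P^\perp:=1-P$, and $\HR_N^+:=P\HR_N$. A superscript $0$ denotes the same projections for $\V A=\V 0$. The Coulomb potential is $V_{\mathrm C}:=\sum_iv_i+\sum_{i<j}w_{ij}$, where
$$
v_i:=-\sum_{k=1}^K\frac{e^2Z_k}{|\V x_i-\V R_k|},\qquad w_{ij}:=\frac{e^2}{|\V x_i-\V x_j|},
$$
and the critical charge is $Z_\np:=(2/e^2)/(2/\pi+\pi/2)$. The no-pair operator is defined on $P\sD_N\subset\HR_N^+$ by
$$
H_\np:=P\,\Big(\sum_i\DA^{(i)}+V_{\mathrm C}+\Hf\Big)\,P.
$$
Since $\Hf$ does not leave $\HR_N^+$ invariant, we also use the extension to $\HR_N$ introduced in \cite{Matte}. On $\sD_N$ it is given by
\begin{equation}\label{ext}
\Ht:=\sum_i\big(|\DA^{(i)}|+P_iv_iP_i\big)+\sum_{i<j}P_{ij}w_{ij}P_{ij}+P\Hf P+P^\perp\Hf P^\perp.
\end{equation}
By Lemma~\ref{le-dirac} and Hardy's inequality, both expressions make sense on
$$
\sE_{(N)}:=\HR_N\cap\dom(\Hf)\cap\sE_1\cap\dots\cap\sE_N\supset\sD_N.
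$$
This space is invariant under $P$, and on it $\Ht P=P\Ht=H_\np$. Finally, let $E_\el$ be the ground state energy of the $N$-electron Brown-Ravenhall operator $P^0(\sum_i\DO^{(i)}+V_{\mathrm C})P^0$, which does not contain the field.

\begin{theorem}\label{thm-np}
For $N\in\NN$, $e>0$, $Z_*>0$, and $d\ge1$ there is a constant $C=C(N,e,Z_*,d)\ge1$ with the following properties. Assume Hypothesis~\ref{hyp} with $\|\V G\|_{0,1}\le d$. Let $\V R_1,\dots,\V R_K$ be any distinct points, and let $0\le Z_k\le Z_\np$ with $\sum_kZ_k\le Z_*$.

\smallskip\noindent{\rm(i)} $H_\np$ and $\Ht$ are bounded below. Denote their Friedrichs extensions by the same symbols. Then $P$ reduces $\Ht$, the part of $\Ht$ in $\HR_N^+$ is $H_\np$, and $E_\np:=\inf\sigma(H_\np)$ satisfies $|E_\np-E_\el|\le C$.

\smallskip\noindent{\rm(ii)} Let $s>0$ and $\lambda\ge C^2\bar s^2$. Then $H_\lambda:=\Ht-E_\np+\lambda$ is strictly positive. If $\|\V G\|_{\bar s-1,\lambda}\le d$, then $\dom(H_\lambda^s)\subset\dom(\Hf^s)$ and
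$$
\big\|(\Hf+\lambda)^s(H_\np-E_\np+\lambda)^{-s}\big\|\le\big\|(\Hf+\lambda)^sH_\lambda^{-s}\big\|\le1+\frac{Cs}{\sqrt\lambda}.
$$

\noindent{\rm(iii)} If in addition $\|\V G\|_{s,\lambda}\le d$, then $\Hf^sH_\lambda^{-s}$ maps $\dom(\Ht)$ into itself and
$$
\big\|[P\Hf^sP,H_\np]\,(H_\np-E_\np+\lambda)^{-s}\big\|\le\big\|[\Hf^s,\Ht]\,H_\lambda^{-s}\big\|\le C\bar s\sqrt\lambda.
$$
\end{theorem}

Note that a suitable $d$ in (ii) exists as soon as $\int\omega^{2\bar s}\|\V G\|_\infty^2\,dk<\infty$, and in (iii) as soon as $\int\omega^{2s+2}\|\V G\|_\infty^2\,dk<\infty$.

\begin{proof}
In this proof constants may depend on $N$, $e$, $Z_*$, and $d$.

\smallskip\noindent\emph{Step 1: Decoupling.} Let
\begin{equation}\label{Tel}
T:=\sum_i\big(|\DO^{(i)}|+P^0_iv_iP^0_i\big)+\sum_{i<j}P^0_{ij}w_{ij}P^0_{ij}.
\end{equation}
We claim that $\Ht-T-\Hf$ agrees on $\sE_{(N)}$ with some $W\in\fA^{1/2}$. The kinetic terms give $\sum_iX^{(i)}\in\fA^{1/2}$.

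By Hardy's inequality the electronic operators $v_i(\DO^{(i)})^{-1}$ and $w_{ij}(\DO^{(i)})^{-1}$ have norms at most $2e^2Z_*$ and $2e^2$, whatever the nuclear positions are. The same holds for their adjoints and for $w_{ij}(\DO^{(j)})^{-1}$. By \eqref{Delta}, each of
$$
v_i\Delta^{(i)},\quad\Delta^{(i)}v_i,\quad w_{ij}\Delta^{(i)},\quad\Delta^{(i)}w_{ij},\quad w_{ij}\Delta^{(j)},\quad\Delta^{(j)}w_{ij}
$$
therefore defines an element of $\fA^{1/2}$. All the projections belong to $\fA^0$. Now
\begin{align*}
P_iv_iP_i-P_i^0v_iP_i^0&=P_i\,v_i\Delta^{(i)}+\Delta^{(i)}v_i\,P_i^0,\\
P_{ij}w_{ij}P_{ij}-P^0_{ij}w_{ij}P^0_{ij}&=P_{ij}\,w_{ij}\big(\Delta^{(i)}P_j+\Delta^{(j)}P_i^0\big)\\
&\qquad+\big(P_j\Delta^{(i)}+P_i^0\Delta^{(j)}\big)w_{ij}\,P^0_{ij}.
\end{align*}
In the second identity both brackets equal $P_{ij}-P^0_{ij}$, because projections of different electrons commute. So these differences belong to $\fA^{1/2}$. Finally,
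$$
P\Hf P+P^\perp\Hf P^\perp-\Hf=(P-P^\perp)\,[\Hf,P],
$$
and $[\Hf,P]\in\fA^{1/2}$ by Lemma~\ref{le-dirac}(iii) and the Leibniz rule. This proves the claim.

\smallskip\noindent\emph{Step 2: The self-adjoint realizations.} By Proposition~\ref{prop-el}, $T$ is bounded below and $E_T=E_\el$. Proposition~\ref{prop-gen} shows that $\Ht$ is bounded below, that $\inf\sigma(\Ht)\ge E_\el-C$, and that $\dom(\Ht)=\dom(T)\cap\dom(\Hf)$. Since $T$ is bounded from $H^1$ to $L^2$, this domain contains $\sE_{(N)}$, and $\Ht$ acts there by \eqref{ext}.

Thus $\sE_{(N)}$ is a form core which is invariant under $P$ and on which $P$ commutes with $\Ht$. It follows that $P$ is continuous in the form norm and reduces $\Ht$, and that $P\sD_N$ is a form core for the part of $\Ht$ in $\HR_N^+$. This part is therefore the Friedrichs extension of $H_\np$. In particular, $E_\np\ge E_\el-C$.

\smallskip\noindent\emph{Step 3: The upper bound on $E_\np$.} In the same way $P^0$ reduces $T$, and the spectrum of the part of $T$ in the range of $P^0$ begins at $E_\el$. Choose a normalized $\phi=P^0\phi$ in the spectral subspace of $T$ for $[E_\el,E_\el+1]$, and put $\Phi:=\phi\otimes\Omega$. Then
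$$
\|(H_\np-E_\el)P\Phi\|\le\|(\Ht-E_\el)\Phi\|\le1+\|W\Phi\|\le C.
$$
Lemma~\ref{le-overlap} below gives $\|P\Phi\|\ge c$. Hence $E_\np\le E_\el+C$, and (i) is proved.

Parts (ii) and (iii) now follow from Proposition~\ref{prop-gen} with $E=E_\np$. The first inequality in each part is obtained by restricting to $\HR_N^+$ and, in (iii), multiplying by $P$ from the left.
\end{proof}

\begin{lemma}\label{le-overlap}
There is $c=c(N,d)>0$ such that $\|P\Phi\|\ge c$ for every normalized $\Phi=P^0\Phi$ with at most one photon.
\end{lemma}

\begin{proof}
Consider first one electron. The relation $\beta\DA+\DA\beta=2$ shows that $\beta$ commutes with $\DA^{-2}$ and that $\beta\SA+\SA\beta=2|\DA|^{-1}$. Hence $\beta$ is non-positive as a form on the range of $1-\PA$, and $\PO\beta\PO=|\DO|^{-1}\PO$. Let $\Psi=\PO\Psi\in\HR^\infty$ and $\Psi_+:=\PA\Psi$. Then
$$
\|\DO^{-1}\Psi\|^2\le\SP{\Psi}{\beta\Psi}\le2\|\Psi_+\|\,\|\Psi\|.
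$$
Together with \eqref{Delta} this gives
$$
\|\Psi\|^2=\|\Psi_+\|^2-\SP{\DO^{-1}\Psi}{Y\Psi}\le C\,\|\Psi_+\|^{1/2}\,\|\Psi\|^{1/2}\,\|M^{1/2}\Psi\|,
$$
that is, $\|\Psi\|^3\le C\|\Psi_+\|\,\|M^{1/2}\Psi\|^2$.

Now put $\Phi_0:=\Phi$ and $\Phi_i:=P_i\Phi_{i-1}$. Then $P_i^0\Phi_{i-1}=\Phi_{i-1}$. Also $\|M^{1/2}\Phi_{i-1}\|\le C$, because $\|M^{1/2}\Phi\|\le\sqrt2$ and all $P_j\in\cO^0$. The previous inequality, applied to the $i$-th electron, gives $\|\Phi_i\|\ge c\|\Phi_{i-1}\|^3$. Since $\Phi_N=P\Phi$, the lemma follows.
\end{proof}

\begin{corollary}\label{cor-cut}
Suppose that $\V G(k)=0$ for $\omega(k)>\Lambda$. Then parts {\rm(ii)} and {\rm(iii)} of Theorem~\ref{thm-np} hold for all $s>0$ and $\lambda\ge C^2\bar s^2$ with a single constant $C=C(N,e,Z_*,\|\V G\|_{0,1},\Lambda)$. In particular, \eqref{new} holds, and
\begin{align}
\|\Hf^s(H_\np-E_\np+1)^{-s}\|&\le2\,(C\bar s)^{2s},\qquad s>0,\label{growth}\\
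\big\|1_{[L,\infty)}(\Hf)\,1_{[0,\ell]}(H_\np-E_\np)\big\|&\le2\,\ee^{-(\sqrt L-\sqrt\ell)/(2C)},\qquad0\le\ell\le L.\label{tail}
\end{align}
\end{corollary}

\begin{proof}
By \eqref{cutoff}, the number $d:=1+\ee^\Lambda\|\V G\|_{0,1}$ works whenever $\lambda\ge s$. For \eqref{new} take $s=n/2$ and $\lambda=(3Cn/\ve)^2$. For \eqref{growth} take $\lambda=C^2\bar s^2$. The bound \eqref{tail} is trivial if $L<C^2$. Otherwise take $\lambda=L$ and $s=\sqrt L/C$. The norm is then at most $2((\ell+L)/2L)^s\le2\exp(-s(L-\ell)/2L)$.
\end{proof}

\section{Optimality}\label{sec-opt}

\noindent
We keep the assumptions of Theorem~\ref{thm-np}. The first result applies to the physical model. It shows that the leading constant cannot be lowered, nor the power of $\Hf$ raised.

\begin{proposition}
If $\omega$ is not essentially bounded, then
$$
\|\Hf^s(H_\np-E_\np+\lambda)^{-s}\|\ge1,\qquad s\ge1,\quad\lambda>0.
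$$
\end{proposition}

\begin{proof}
By the Heinz inequality it suffices to treat $s=1$. Take $\phi$ as in Step~3 above. Along a sequence $L\to\infty$ choose normalized one-photon states $\eta_L$ supported in $\{L\le\omega\le L+1\}$, and put $\Psi_L:=P(\phi\otimes\eta_L)$. Lemma~\ref{le-overlap} gives $\|\Psi_L\|\ge c$. Since $W$ and $[\Hf,P]$ belong to $\cO^{1/2}$, the vectors $(H_\np-E_\np-L)\Psi_L$ and $(\Hf-L)\Psi_L$ stay bounded. Hence $\|\Hf\Psi_L\|/\|(H_\np-E_\np+\lambda)\Psi_L\|\to1$.
\end{proof}

\begin{proposition}\label{prop-dipole}
Let $\V G_{\V x}(k)=\V g(k)\in\RR^3$ be independent of $\V x$ and not almost everywhere zero, and let $0\ne\Psi\in\HR_N^+$.

\noindent{\rm(a)} If $\Psi\in\dom(\Hf^s)$ for some $s\ge1/2$, then $\int\omega^{2s}|\V g|^2dk<\infty$.

\noindent{\rm(b)} If $\Psi\in\dom(\Hf^{m/2})$ for all $m\in\NN$, then $\limsup_{m\to\infty}m^{-1}\|\Hf^{m/2}\Psi\|^{1/m}>0$.
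\end{proposition}

\begin{proof}
Here $\vpi:=-i\nabla_{\V x_1}+\V A$ is a triple of commuting self-adjoint operators, and $\SA^{(1)}=S(\vpi)$ with $S(\xi):=(\valpha\cdot\xi+\beta)/\jb\xi$. Let $h\in L^2$ be real and supported in $\{1/n\le\omega\le n\}$. Put
$$
\Pi:=i(\ad(h)-a(h)),\qquad\V v:=2\int h\,\V g\,dk,\qquad\Psi_z:=\ee^{iz\Pi}\Psi.
$$
The Weyl relations and $S(\vpi)\Psi=\Psi$ give
\begin{equation}\label{weyl}
S(\vpi+z\V v)\,\Psi_z=\Psi_z,\qquad z\in\RR.
\end{equation}

(a) We differentiate \eqref{weyl} at $z=0$. We have $i\Pi=2a(h)-\varphi(h)$, and $\varphi(h)$ commutes with $\vpi$ because $h$ and $\V g$ are real. Therefore
$$
(\V v\cdot\nabla S)(\vpi)\,\Psi=2\,(1-S(\vpi))\,a(h)\Psi.
$$
The Clifford relations give
$$
(\V v\cdot\nabla S(\xi))^2=|\V v|^2\jb\xi^{-2}-(\V v\cdot\xi)^2\jb\xi^{-4}\ge|\V v|^2\jb\xi^{-4}.
$$
Using also $d\Gamma(\omega^{2s})\le\Hf^{2s}$, we obtain
$$
|\V v|\,\|\jb\vpi^{-2}\Psi\|\le4\|a(h)\Psi\|\le4\,\|\omega^{-s}h\|\,\|\Hf^s\Psi\|.
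$$
Choose $h=\omega^{2s}g^{(j)}1_{\{1/n\le\omega\le n\}}$. Then $|\V v|\ge2\|\omega^{-s}h\|^2$. So $\|\omega^{-s}h\|$ is bounded uniformly in $n$, which proves (a).

(b) Suppose that $\|\Hf^{m/2}\Psi\|^{1/m}=o(m)$, and fix $h$ with $\V v\ne\V 0$. The number of photons with $\omega\ge1/n$ is at most $n\Hf$. Hence $\|\Pi^m\Psi\|\le(2\|h\|)^m\|(n\Hf+m)^{m/2}\Psi\|$, and $\sum_mr^m\|\Pi^m\Psi\|/m!<\infty$ for every $r>0$.

Pass to a spectral representation in which the vectors are $\CC^4$-valued functions and $\vpi$ acts by multiplication. At almost every point, the power series of $\Psi_z$ defines an entire function $u:\CC\to\CC^4$. If $\xi$ is the value of $\vpi$ at that point, then \eqref{weyl} gives
$$
(\valpha\cdot(\xi+z\V v)+\beta)\,u(z)=\jb{\xi+z\V v}\,u(z)
$$
for all rational $z$, and hence for all real $z$. If $u\not\equiv0$, we divide by a non-zero component of $u$ and find a meromorphic function on $\CC$ whose square is $1+|\xi|^2+2z\,\xi\cdot\V v+z^2|\V v|^2$. This is impossible, because the polynomial has simple zeros. Thus $\Psi=0$, a contradiction.
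\end{proof}

For these form factors and $s\ge1$, the estimate \eqref{hoe1} for $H_\np$ therefore holds \emph{if and only if} $\int\omega^{2s}|\V g|^2dk<\infty$. The mapping property in Theorem~\ref{thm-np}(iii) implies $\dom(H_\lambda^{s+1})\subset\dom(\Hf^{s+1})$, so the moment of order $2s+2$ required there is necessary as well. Finally, apply (b) to a vector of bounded energy. It follows that $n^2$ cannot be replaced by $o(n^2)$ in \eqref{new}, and that $C\bar s$ cannot be replaced by $o(s)$ in \eqref{growth}, even if $\V g$ has compact support.

\appendix
\section{The operator without radiation field}

\noindent
We use the following result of Evans, Perry, and Siedentop \cite{EPS}: for $0\le Z\le Z_\np$, the form of $\DO-e^2Z/|\V x|$ is bounded below on $\PO H^1(\RR^3,\CC^4)$. The stability of one-electron molecules was studied in \cite{BE}. We only need semi-boundedness for fixed nuclear positions, and we include a short proof.

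\begin{proposition}\label{prop-el}
Let $\V R_1,\dots,\V R_K$ be distinct and $0\le Z_k\le Z_\np$. Then $E_\el>-\infty$, and the infimum of the form of the operator $T$ in \eqref{Tel} over normalized antisymmetric $H^1$-functions equals $E_\el$.
\end{proposition}

\begin{proof}
The constants in this proof may depend on the nuclear positions. Choose real smooth functions $\chi_0,\dots,\chi_K$ with $\sum_k\chi_k^2=1$ such that $1-\chi_0,\chi_1,\dots,\chi_K$ have compact support and $\chi_k=1$ near $\V R_k$ for $k\ge1$. Put $h_0:=\DO$ and $h_k:=\DO-e^2Z_k/|\V x-\V R_k|$. Since $\sum_k\chi_k\DO\chi_k=\DO$, every $\phi\in\PO H^1$ satisfies
$$
\SP{\phi}{(\DO+v_1)\phi}\ge\sum_k\SP{\chi_k\phi}{h_k\chi_k\phi}-C\|\phi\|^2.
$$
The symbol of $\PO$ obeys $\|\PO(\xi)-\PO(\eta)\|\le|\xi-\eta|/\jb\xi$. So Young's inequality in momentum space shows that $\DO[\chi_k,\PO]$ is bounded. Write $\chi_k\phi=\PO\chi_k\phi+r_k$ with $r_k:=[\chi_k,\PO]\phi$. Hardy's inequality gives $\|h_kr_k\|\le C\|\phi\|$. Therefore
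$$
\SP{\chi_k\phi}{h_k\chi_k\phi}\ge\SP{\PO\chi_k\phi}{h_k\PO\chi_k\phi}-C\|\phi\|^2\ge-C'\|\phi\|^2
$$
by \cite{EPS}. As $w_{ij}\ge0$, the Brown-Ravenhall energy $E_\el(n)$ of $n$ electrons is finite for every $n$. We put $E_\el(0):=0$.

Next we show that
\begin{equation}\label{hvz}
E_\el(n+1)\le E_\el(n)+1.
\end{equation}
Let $\phi$ be a normalized antisymmetric $n$-electron $H^1$-function in the range of $P_1^0\cdots P_n^0$. Let $u\in\PO H^1$ be normalized, and put $u_a:=u(\cdot-a)$. The antisymmetrization of $\phi\otimes u_a$ is a trial function for $E_\el(n+1)$. As $|a|\to\infty$, the Coulomb terms involving the last variable, applied to $\phi\otimes u_a$, tend to zero in $L^2$. This follows from Hardy's inequality and approximation by compactly supported functions. The exchange terms tend to zero as well, by the same approximation. The energy of the trial function thus converges to that of $\phi$ plus $\SP{u}{\DO u}$. Taking infima gives \eqref{hvz}.

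Finally, $T$ commutes with every $P_i^0$. Decompose an antisymmetric $\phi\in H^1$ into the orthogonal pieces
$$
\phi_I:=\prod_{i\in I}P_i^0\prod_{i\notin I}(1-P_i^0)\,\phi,\qquad I\subset\{1,\dots,N\}.
$$
Each $\phi_I$ is antisymmetric in the variables labelled by $I$. On it, $T$ acts as the Brown-Ravenhall operator in those variables plus $\sum_{i\notin I}|\DO^{(i)}|$. By \eqref{hvz},
$$
\SP{\phi_I}{T\phi_I}\ge\big(E_\el(|I|)+N-|I|\big)\|\phi_I\|^2\ge E_\el(N)\,\|\phi_I\|^2.
$$
Summing over $I$ gives $T\ge E_\el$. Functions in the range of $P^0$ show that this bound is the infimum.
\end{proof}

\end{document}
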